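# A SHORT PROOF OF THE LIMIT THEOREM FOR ROSENBLATT-TRANSFORM TESTS OF CONDITIONAL INDEPENDENCE

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the main theorem of Song (2009), which says that estimating a single index and two conditional distribution functions has no asymptotic effect on a test process for conditional independence. The estimation error is controlled by Hoeffding's inequality and union bounds, without bracketing entropy. The proof covers the null hypothesis, the local alternatives and all the bandwidths of the original theorem, and it supplies a rate.

**1. Introduction.** Let $Y$ and $Z$ be random variables, $X$ a random vector, and $\lambda_\theta(X)$ a real index of known form with parameter $\theta\in\Theta\subset\mathbf R^d$. For an unknown but estimable $\theta_0$, consider the hypothesis

$$(1)\qquad Y\perp\!\!\!\perp Z\mid\lambda_{\theta_0}(X).$$

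Song (2009) tests (1) through an empirical process of estimated Rosenblatt transforms [Rosenblatt (1952)]. Theorem 1 of that paper states that this process is asymptotically equivalent to the one built from the true transforms, so that its null limit is distribution-free. The original proof places the estimated transforms in function classes that change with the sample size. It derives bracketing entropy bounds for these classes, proves uniform convergence of kernel estimators with generated regressors, and applies maximal inequalities to the terms of a Taylor expansion.

Several authors have studied tests based on the same transform when the conditioning variable is observed [e.g., Bergsma (2011), Petersen and Hansen (2021), Cai, Li and Zhang (2022)]. Einmahl, Kojevnikov and Werker (2025) allow an estimated index, but they treat a different statistic for a binary response and require the estimator to be rounded to a grid. None of these results contains Song's theorem, and we know of no other proof of it.

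The work closest in method is Shah and Peters (2020), extended to weighted statistics by Scheidegger, Hörrmann and Bühlmann (2022). They split the error in a sum of products of residuals into one quadratic and two linear terms, and handle each linear term by conditioning on the covariates and on one of the two responses. We borrow this idea. It does not apply directly, because the estimator of $\theta_0$ may depend on both responses and enters discontinuously through ranks, and because the bound must be uniform over discontinuous weight functions.

Two observations remove these obstacles. First, at a nonrandom $\theta$ the normalized ranks of the index are exactly equally spaced, so the kernel denominators and the smoothing bias can be treated deterministically. [Smoothing on ranks goes back to Yang (1981), and was used for single indices by Stute and Zhu (2005).] Second, moving $\theta$ by $1/n$ moves each rank by only $O(\log n)$ places, which is negligible. Hence only polynomially many nonrandom parameter values need to be considered, and Hoeffding's inequality handles all of them at once. Discretizing a parameter is a device of Le Cam (1960). Here it occurs only in the proof, and the estimator is left unchanged.

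Section 2 states the assumptions and the theorem. Two bounds that are implicit in the original proof are made explicit there, and Section 3 shows that neither can be omitted. The proof of the theorem is in the Appendix.

**2. Main results.** Write $\lambda_0\equiv\lambda_{\theta_0}$, let $F_0$ be the distribution function of $\lambda_0(X)$, and put

$$U\equiv F_0(\lambda_0(X)),\qquad \tilde Y\equiv F_{Y|U}(Y|U),\qquad \tilde Z\equiv F_{Z|U}(Z|U),$$

where $F_{Y|U}$ and $F_{Z|U}$ are conditional distribution functions given $U$. Let $B(\theta_0,\delta)\equiv\{\theta\in\Theta:\|\theta-\theta_0\|\le\delta\}$, with $\|\cdot\|$ the Euclidean norm. Denote by $f_{Y|Z,\theta}(\cdot|z,\bar\lambda_1,\bar\lambda_0)$ the density of $\tilde Y$ given $(\tilde Z,\lambda_\theta(X),\lambda_0(X))=(z,\bar\lambda_1,\bar\lambda_0)$, and define $f_{Z|Y,\theta}$ symmetrically.

ASSUMPTION 1. There are $\delta,C>0$ such that the following hold for all $\theta,\theta'\in B(\theta_0,\delta)$.

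(i) The vector $(Y,Z,\lambda_0(X))$ is continuously distributed.

(ii) $\|\lambda_\theta\|_\infty\le C$, $\|\lambda_\theta-\lambda_{\theta'}\|_\infty\le C\|\theta-\theta'\|$, and $\lambda_\theta(X)$ has a density bounded by $C$.

(iii) $f_{Y|Z,\theta}$ and $f_{Z|Y,\theta}$ have continuous derivatives in $\bar\lambda_1$ that are bounded by $C$ in absolute value.

By (i), each of $(\tilde Y,U)$ and $(\tilde Z,U)$ is uniform on $[0,1]^2$ [Rosenblatt (1952)]. In (iii), the dominating measure on $[0,1]$ is understood not to depend on $\bar\lambda_1$ and to have uniformly bounded mass, as Lebesgue measure does. Song (2009) calls the measure only $\sigma$-finite. The proof of Lemma A5 there uses our convention, however, when it bounds the integral of a difference of densities by the supremum of that difference.

Let $\gamma_z^\perp(t)\equiv ze^{zt}-(e^z-1)$, and let $\beta_u$, $u\in[0,1]$, be real functions on $[0,1]$. The null hypothesis is expressed as

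$$(2)\qquad H_0:\ \mathbf E[\beta_u(U)\gamma_y^\perp(\tilde Y)\gamma_z^\perp(\tilde Z)]=0\qquad\text{for all }r=(u,y,z)\in[0,1]^3.$$

As in Song (2009), the family $\{\beta_u\}$ is taken to be rich enough that (2) implies

$$(3)\qquad \mathbf E[\gamma_y^\perp(\tilde Y)\gamma_z^\perp(\tilde Z)|U]=0\quad\text{a.s., for all }y,z\in[0,1].$$

This richness is used only in the next lemma, whose conclusion is immediate if the null hypothesis is stated as (1).

LEMMA 1. *Under Assumption 1(i) and $H_0$, the vector $(U,\tilde Y,\tilde Z)$ is uniform on $[0,1]^3$.*

PROOF. Since $\tilde Y$ and $\tilde Z$ are each uniform given $U$, (3) reads $yz\,\mathbf E[e^{y\tilde Y+z\tilde Z}|U]=(e^y-1)(e^z-1)$. Thus, almost surely, the conditional moment generating function of $(\tilde Y,\tilde Z)$ equals that of the uniform law on $[0,1]^2$ at all rational points of $(0,1]^2$. Both functions are entire, so they coincide. $\square$

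ASSUMPTION 2. (i) The sup norm and the total variation of $\beta_u$ are bounded uniformly in $u$.

(ii) $F_{Y|U}(y|\cdot)$ and $F_{Z|U}(z|\cdot)$ have continuous first and second derivatives, bounded uniformly in $y,z\in\mathbf R$.

The original wording of (i) asks for bounded variation for each $u$. The original proof uses the uniform bound when it writes the $\beta_u$ as differences of uniformly bounded monotone functions.

Let $(Y_i,Z_i,X_i)_{i=1}^n$ be an i.i.d. sample, $K$ a kernel and $h$ a bandwidth. For $v\in[0,1]^n$, define the leave-one-out weights $w_{ii}(v)\equiv0$ and

$$w_{ij}(v)\equiv\frac{K((v_j-v_i)/h)}{\sum_{l\ne i}K((v_l-v_i)/h)},\qquad j\ne i,$$

with $0/0=0$. For each $\theta$, define $U^\theta=(U_i^\theta)_{i=1}^n$ and $Y_i^\theta$ by

$$U_i^\theta\equiv\frac1{n-1}\sum_{j\ne i}1\{\lambda_\theta(X_j)\le\lambda_\theta(X_i)\},\qquad Y_i^\theta\equiv\sum_jw_{ij}(U^\theta)1\{Y_j\le Y_i\},$$

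and define $Z_i^\theta$ in the same way as $Y_i^\theta$. Song's estimated transforms $\hat U_i,\hat Y_i,\hat Z_i$ are the values of $U_i^\theta,Y_i^\theta,Z_i^\theta$ at an estimator $\hat\theta$.

ASSUMPTION 3. (i) $\|\hat\theta-\theta_0\|=O_P(n^{-1/2})$.

(ii) $K$ is a symmetric probability density of class $C^2$ with compact support, and $h=cn^{-s}$ for some $c>0$ and $1/6<s<1/4$.

The two processes to be compared are

$$\nu_n(r)\equiv\frac1{\sqrt n}\sum_{i=1}^n\beta_u(U_i)\gamma_y^\perp(\tilde Y_i)\gamma_z^\perp(\tilde Z_i),\qquad \hat\nu_n(r)\equiv\frac1{\sqrt n}\sum_{i=1}^n\beta_u(\hat U_i)\gamma_y^\perp(\hat Y_i)\gamma_z^\perp(\hat Z_i).$$

The Pitman local alternatives of Song (2009) are the sequences of laws under which, for all $y,z\in[0,1]$,

$$(4)\qquad |\mathbf E[\gamma_y^\perp(\tilde Y)|\tilde Z,U]|\le n^{-1/2}\quad\text{and}\quad|\mathbf E[\gamma_z^\perp(\tilde Z)|\tilde Y,U]|\le n^{-1/2}\qquad\text{a.s.}$$

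Along such a sequence, the transforms refer to the $n$th law and the constants in the assumptions do not depend on $n$. By Lemma 1, (4) also holds under $H_0$. Below, $\langle f,g\rangle\equiv\int_0^1f(t)g(t)\,dt$, the symbol $\rightsquigarrow$ denotes weak convergence, and probabilities are outer probabilities where necessary.

THEOREM 1 [Song (2009), with a rate added]. *Let Assumptions 1–3 be satisfied.*

(i) *Under $H_0$, and under local alternatives satisfying (4),*

$$\sup_{r\in[0,1]^3}|\hat\nu_n(r)-\nu_n(r)|=O_P\big(n^{1/2}h^3+n^{-1/2}h^{-2}\log^2n\big)=o_P(1).$$

(ii) *Under $H_0$, $\hat\nu_n\rightsquigarrow\nu$ in $l_\infty([0,1]^3)$, where $\nu$ is Gaussian with mean zero and*

$$\mathbf E[\nu(r_1)\nu(r_2)]=\langle\beta_{u_1},\beta_{u_2}\rangle\langle\gamma_{y_1}^\perp,\gamma_{y_2}^\perp\rangle\langle\gamma_{z_1}^\perp,\gamma_{z_2}^\perp\rangle.$$

The difficulty lies in (i), and our proof of it uses no empirical process theory. Part (ii) then follows from textbook facts, as in the original paper. No result of Song (2009) is invoked. Lemma A4 below is the counterpart of Lemma A5 there and is proved directly.

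**3. Two examples.** This section is not needed for the proof. It shows that the theorem becomes false if either of the two bounds made explicit above is dropped. In both examples $U,Y,Z$ are independent and uniform on $[0,1]$, so that $H_0$ holds, $\tilde Y=Y$ and $\tilde Z=Z$.

3.1. *The bound on the variation.* Let $\lambda_\theta(X)=X=U$. Let $\{\beta_u\}$ enumerate the indicators of all intervals $[0,t]$ and all finite subsets of $[0,1]$. Each of these has bounded variation. Take $y=z=1$ and the indicator of the set $\{U_i:\gamma_1^\perp(Y_i)\gamma_1^\perp(Z_i)>0\}$. The $\hat U_i$ are rational and the $U_i$ are almost surely irrational, so $\hat\nu_n=0$ at this index. On the other hand, $\nu_n/\sqrt n$ at this index tends to a positive constant.

3.2. *The bound on the dominating measure.* Let $W\equiv1\{(Y-\frac12)(Z-\frac12)<0\}$, $X\equiv(U,W)$ and $\lambda_\theta(X)\equiv U+\theta W$. Take $\theta_0=0$, $\hat\theta=4n^{-1/2}$ and $\beta_u=1_{[0,u]}$. For $\theta\neq0$, both conditional densities with respect to $|\theta|^{-1}$ times Lebesgue measure equal

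$$|\theta|\big[1+\cos\{\pi(\bar\lambda_1-\bar\lambda_0)/\theta\}\operatorname{sgn}\{(y-\tfrac12)(z-\tfrac12)\}\big],$$

whose derivative in $\bar\lambda_1$ is bounded by $\pi$. Thus all the assumptions hold except the bound on the mass.

Put $r_n\equiv(n^{-1/2},1,1)$. Then $\mathbf E\nu_n(r_n)^2\to0$. The sum $\hat\nu_n(r_n)$ runs over the $(1+o(1))\sqrt n$ observations with the smallest values of $\lambda_{\hat\theta}(X_i)$. With probability tending to one they all have $W_i=0$, because $(2+o_P(1))\sqrt n$ observations satisfy $\lambda_{\hat\theta}(X_i)<\hat\theta$.

Lemma A3(c) below does not use Assumption 1(iii). Together with the Cauchy–Schwarz inequality, it allows us to replace $(\hat Y_i,\hat Z_i)$ by $(Y_i,Z_i)$ in $\hat\nu_n(r_n)$ at a cost of $o_P(1)$. The law of large numbers, conditional on the $X_i$, now gives

$$\hat\nu_n(r_n)\to_P\mathbf E[\gamma_1^\perp(Y)\gamma_1^\perp(Z)|W=0]=(\sqrt e-1)^4>0.$$

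## APPENDIX: PROOFS

We take $n$ large and write $C$ for constants that depend only on the quantities fixed in the assumptions. Put

$$\varepsilon_n\equiv n^{-1/2}\log n,\qquad B_n\equiv B(\theta_0,\varepsilon_n),\qquad\rho_n\equiv nh^3+h^{-2}\log^2n.$$

By Assumption 3, $P\{\hat\theta\in B_n\}\to1$, $\varepsilon_n=o(h)$ and $n^{1/3}\le\rho_n=o(n^{1/2})$.

A statement holds *with overwhelming probability* (w.o.p.) if, for every $k$, it fails with probability $O(n^{-k})$, uniformly in the nonrandom indices on which it depends. By the union bound, polynomially many such statements hold simultaneously w.o.p.

Applying quantile functions recovers $\lambda_0(X)$ from $U$, and $Z$ from $(\tilde Z,U)$, almost surely. Hence conditioning on $\lambda_0(X)$ is the same as conditioning on $U$, and conditioning on $(Z,\lambda_0(X))$ is the same as conditioning on $(\tilde Z,U)$. The same applies to $Y$.

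Call $v$ a *rank vector* if it is a permutation of $(0,\frac1{n-1},\frac2{n-1},\dots,1)$. For nonrandom $\theta\in B_n$ there are almost surely no ties among the $\lambda_\theta(X_i)$, so $U^\theta$ is a rank vector. We use repeatedly that

$$(5)\qquad\text{an interval of length }\ell\text{ contains at most }n\ell+1\text{ coordinates of a rank vector.}$$

**A.1. Preliminary results.**

LEMMA A1. *Let $V_1,\dots,V_n$ be conditionally independent given a $\sigma$-field $\mathcal F$, with $|V_i|\le C$ and $|\mathbf E[V_i|\mathcal F]|\le C\varepsilon_n$. If $a\in\mathbf R^n$ is $\mathcal F$-measurable, then $|\sum_ia_iV_i|\le2C\|a\|\log n$ w.o.p.*

PROOF. Hoeffding's (1963) inequality, applied conditionally on $\mathcal F$, states that

$$P\Big\{\Big|\sum_ia_i(V_i-\mathbf E[V_i|\mathcal F])\Big|>C\|a\|t\ \Big|\ \mathcal F\Big\}\le2e^{-t^2/2}.$$

Take $t=\log n$, and note that $|\sum_ia_i\mathbf E[V_i|\mathcal F]|\le C\varepsilon_n\sqrt n\|a\|=C\|a\|\log n$. $\square$

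The next lemma is deterministic. Fix $A$ such that $K$ vanishes outside $[-A,A]$.

LEMMA A2. *Let $v$ be a rank vector and $1\le i\le n$.*

(a) *$\sum_jw_{ij}(v)=1$ and $\sum_jw_{ij}(v)^2\le C/(nh)$.*

(b) *If $|g'|,|g''|\le C$ on $[0,1]$, then $|\sum_jw_{ij}(v)\{g(v_j)-g(v_i)\}|$ is at most $Ch$. It is at most $Ch^2$ when $v_i\in[Ah,1-Ah]$.*

(c) *If $v'\in[0,1]^n$ and $\eta\equiv\max_j|v_j'-v_j|\le C\varepsilon_n$, then $\sum_j|w_{ij}(v')-w_{ij}(v)|\le C\eta/h$.*

PROOF. (a) Let $k_j\equiv K((v_j-v_i)/h)$ and $D\equiv\sum_{j\ne i}k_j$. At least half of the other coordinates lie on one side of $v_i$. By convergence of Riemann sums,

$$D\ge\sum_{1\le l\le(n-1)/2}K\Big(\frac l{(n-1)h}\Big)=\Big(\frac12+o(1)\Big)nh.$$

So the weights sum to one, and $\sum_jw_{ij}(v)^2\le\max_jw_{ij}(v)\le C/(nh)$.

(b) Only coordinates within $Ah$ of $v_i$ receive weight, which gives the first bound. If $v_i\in[Ah,1-Ah]$, these coordinates lie symmetrically about $v_i$, so $\sum_jw_{ij}(v)(v_j-v_i)=0$. Taylor's formula gives the second bound.

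(c) Define $k_j'$ and $D'$ from $v'$. We have $|k_j'-k_j|\le C\eta/h$, and both terms vanish unless $|v_j-v_i|\le Ah+2\eta$. By (5), $\Delta\equiv\sum_{j\ne i}|k_j'-k_j|\le Cn\eta=o(D)$. Hence $D'>0$ and

$$\sum_{j\ne i}\Big|\frac{k_j'}{D'}-\frac{k_j}D\Big|\le\frac{|D-D'|+\Delta}D\le\frac{2\Delta}D\le\frac{C\eta}h.\qquad\square$$

LEMMA A3. *For each nonrandom $\theta\in B_n$, the following hold w.o.p.*

(a) *$\max_i|U_i^\theta-U_i|\le C\varepsilon_n$.*

(b) *$\max_i|U_i^{\theta'}-U_i^\theta|\le Cn^{-1}\log n$, simultaneously for all $\theta'\in B_n$ with $\|\theta'-\theta\|\le1/n$.*

(c) *$\sum_i(Y_i^\theta-\tilde Y_i)^2+\sum_i(Z_i^\theta-\tilde Z_i)^2\le C\rho_n$.*

PROOF. (a) Fix $i$ and condition on $X_i$. For $j\ne i$, the indicator $1\{\lambda_\theta(X_j)\le\lambda_\theta(X_i)\}$ lies between the two indicators $1\{\lambda_0(X_j)\le\lambda_0(X_i)\pm C\varepsilon_n\}$. Since $F_0$ is Lipschitz, its conditional mean is within $C\varepsilon_n$ of $U_i$. Subtract $U_i$ and apply Lemma A1 with $a_j=1/(n-1)$, $j\neq i$.

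(b) In passing from $\theta$ to any such $\theta'$, the same indicator can change only if $|\lambda_\theta(X_j)-\lambda_\theta(X_i)|\le C/n$. These events do not involve $\theta'$. Given $X_i$, they are independent, and each has probability at most $C/n$. The probability that $m\equiv\lceil\log n\rceil$ or more of them occur is at most $\binom nm(C/n)^m\le(eC/m)^m$, which is $O(n^{-k})$ for every $k$.

(c) By symmetry it suffices to treat $Z$. Fix $i$, and put $v\equiv U^{\theta_0}$, $g\equiv F_{Z|U}(Z_i|\cdot)$ and $V_j\equiv1\{Z_j\le Z_i\}-g(U_j)$. Since $\tilde Z_i=g(U_i)$,

$$Z_i^\theta-\tilde Z_i=(Z_i^\theta-Z_i^{\theta_0})+\sum_{j\ne i}w_{ij}(v)V_j+\sum_{j\ne i}w_{ij}(v)\{g(U_j)-g(U_i)\}.$$

We bound the absolute values of the three terms w.o.p. The first is at most $C\varepsilon_n/h$, by (a) at $\theta$ and $\theta_0$ and Lemma A2(c).

Given $Z_i$ and $\lambda_0(X_1),\dots,\lambda_0(X_n)$, the weights are fixed and the $V_j$, $j\ne i$, are independent with mean zero. By Lemmas A1 and A2(a), the second term is at most $C(nh)^{-1/2}\log n\le C\varepsilon_n/h$.

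In the third term, replacing $U_j$ and $U_i$ by $v_j$ and $v_i$ costs at most $C\varepsilon_n$, by (a) and Assumption 2(ii). By Lemma A2(b) and (5), what remains is at most $Ch^2$, except for at most $Cnh$ indices $i$, for which it is at most $Ch$.

Squaring and summing over $i$ gives the bound $C(n\varepsilon_n^2/h^2+nh^4+nh^3)\le C\rho_n$. $\square$

Assumption 1(iii) and condition (4) enter only through the last lemma.

LEMMA A4. *Under (4), for nonrandom $\theta\in B_n$ and $y\in[0,1]$,*

$$|\mathbf E[\gamma_y^\perp(\tilde Y)|Z,\lambda_\theta(X),\lambda_0(X)]|\le C\varepsilon_n\qquad\text{a.s.}$$

*The same holds with $Y$ and $Z$ interchanged.*

PROOF. With $\mu$ the dominating measure, let

$$M(\bar\lambda)\equiv\int\gamma_y^\perp(t)f_{Y|Z,\theta}(t|\tilde Z,\bar\lambda,\lambda_0(X))\,\mu(dt).$$

The conditional expectation in question is $M(\lambda_\theta(X))$. Assumption 1(ii) and (iii) give $|M(\lambda_\theta(X))-M(\lambda_0(X))|\le C\varepsilon_n$. Since $M(\lambda_0(X))$ is a function of $(\tilde Z,U)$, taking conditional expectations yields

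$$|\mathbf E[\gamma_y^\perp(\tilde Y)|\tilde Z,U]-M(\lambda_0(X))|\le C\varepsilon_n.$$

These two inequalities and (4) prove the claim. $\square$

**A.2. Proof of the main result.**

PROOF OF THEOREM 1. (i) For fixed $(y,z)$, we have $\hat\nu_n(r)-\nu_n(r)=\int\beta_u\,d\sigma$, where $\sigma$ is a signed measure with finite support in $[0,1]$ that does not depend on $u$. Summation by parts and Assumption 2(i) give $|\int\beta_u\,d\sigma|\le C\sup_t|\sigma([0,t])|$. It therefore suffices to treat $\beta_u=1_{[0,u]}$.

Write

$$b_i\equiv1\{U_i\le u\},\qquad\xi_i\equiv\gamma_y^\perp(\tilde Y_i),\qquad\zeta_i\equiv\gamma_z^\perp(\tilde Z_i),$$

and define $b_i^\theta,\xi_i^\theta,\zeta_i^\theta$ in the same way from $U_i^\theta,Y_i^\theta,Z_i^\theta$. All these arguments lie in $[0,1]$, and $\gamma_y^\perp(t)$ is bounded and Lipschitz in $(y,t)\in[0,1]^2$. Let

$$S(\theta,u,y,z)\equiv\sum_i(b_i^\theta\xi_i^\theta\zeta_i^\theta-b_i\xi_i\zeta_i),$$

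so that $\hat\nu_n(r)-\nu_n(r)=n^{-1/2}S(\hat\theta,u,y,z)$. We claim that for each nonrandom $(\theta,y,z)\in B_n\times[0,1]^2$, the following hold w.o.p.

C1. $\sup_u|S(\theta,u,y,z)|\le C\rho_n$.

C2. $\sup_u|S(\theta',u,y',z')-S(\theta,u,y,z)|\le C\rho_n$, simultaneously for all $(\theta',y',z')\in B_n\times[0,1]^2$ within distance $1/n$ of $(\theta,y,z)$.

The set $B_n\times[0,1]^2$ contains a $1/n$-net of at most $Cn^{d+2}$ points. Applying both claims at every point of the net gives $\sup_{B_n\times[0,1]^3}|S|\le C\rho_n$ w.o.p. Since $P\{\hat\theta\in B_n\}\to1$, part (i) follows. It remains to prove the claims.

PROOF OF C1. As a function of $u$, $S$ is a right-continuous step function that can jump only at the $2n$ points $U_k$, $U_k^\theta$, one of which is zero. By the union bound, we may fix $k$ and take $u=U_k$ or $u=U_k^\theta$. Expand

$$(6)\qquad S=\sum_ib_i^\theta(\xi_i^\theta-\xi_i)(\zeta_i^\theta-\zeta_i)+\sum_i(b_i^\theta\zeta_i^\theta-b_i\zeta_i)\,\xi_i+\sum_ib_i^\theta(\xi_i^\theta-\xi_i)\,\zeta_i.$$

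By the Cauchy–Schwarz inequality and Lemma A3(c), the first sum is at most $C\rho_n$ in absolute value w.o.p.

For the second sum, let $\mathcal F$ be generated by $(Z_i,\lambda_\theta(X_i),\lambda_0(X_i))_{i=1}^n$. Both $u$ and the coefficients $a_i\equiv b_i^\theta\zeta_i^\theta-b_i\zeta_i$ are $\mathcal F$-measurable. Because the observations are independent, the $\xi_i$ are independent given $\mathcal F$, and Lemma A4 gives $|\mathbf E[\xi_i|\mathcal F]|\le C\varepsilon_n$.

On the event of Lemma A3(a), $b_i^\theta\ne b_i$ requires $|U_i^\theta-u|\le C\varepsilon_n$. By (5), this occurs for at most $Cn\varepsilon_n$ indices. Together with Lemma A3(c), this gives

$$\|a\|^2\le C(n\varepsilon_n+\rho_n)\le Cn^{1/2}\log n\qquad\text{w.o.p.}$$

By Lemma A1, the second sum is at most $Cn^{1/4}\log^{3/2}n\le C\rho_n$ in absolute value w.o.p.

For the third sum, condition on $(Y_i,\lambda_\theta(X_i),\lambda_0(X_i))_{i=1}^n$ instead. The coefficients $b_i^\theta(\xi_i^\theta-\xi_i)$ are then fixed, and their squares sum to at most $C\rho_n$ w.o.p. Lemmas A4 and A1 give the same bound. $\square$

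PROOF OF C2. Work on the event of Lemma A3(b). By Lemma A2(c),

$$\max_i\big(|Y_i^{\theta'}-Y_i^\theta|+|Z_i^{\theta'}-Z_i^\theta|\big)\le C(nh)^{-1}\log n.$$

For any $u$, $b_i^{\theta'}\ne b_i^\theta$ requires $|U_i^\theta-u|\le Cn^{-1}\log n$. By (5), this occurs for at most $C\log n$ indices. Finally, replacing $(y,z)$ by $(y',z')$ changes each summand of $S$ by at most $C/n$. The total change is at most $C(h^{-1}\log n+\log n+1)\le C\rho_n$. $\square$

(ii) By Lemma 1, $\nu_n$ is the empirical process of a uniform sample on $[0,1]^3$, indexed by the mean-zero functions $\beta_u(t_1)\gamma_y^\perp(t_2)\gamma_z^\perp(t_3)$. A class of functions of one real variable with uniformly bounded sup norm and variation is Donsker [van der Vaart (1998), Example 19.11]. The pairwise products of two uniformly bounded Donsker classes form a Donsker class [van der Vaart and Wellner (1996), Example 2.10.8]. Hence $\nu_n\rightsquigarrow\nu$, and the covariance factors as stated because the three coordinates are independent. By (i), $\hat\nu_n$ has the same limit. $\square$
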